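# Lie group actions on projective completions of Jordan pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bertram and Neeb proved that the projective completion of a continuous quasi-inverse Jordan pair is a manifold on which the projective group acts by diffeomorphisms. They asked whether this action always extends to a smooth action of a Lie group. We show that it does not, even for nuclear Fréchet pairs. We also determine all real or complex pairs for which it extends to a *regular* Lie group: they are the Mackey complete locally convex pairs in which products of $n$ multiplication operators grow at most like $n!$.

**Contents.**

1. Jordan pairs and Lie extensions
2. Necessary conditions
3. Factorial estimates and elementary curves
4. The path group
5. Regular Lie extensions
6. Jordan pairs without Lie extension
7. Prospects

**MSC 2020:** 17C65, 22E65, 17C36, 46H70

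**Key words:** Jordan pair, projective completion, regular Lie group, path group, symmetric space

## Introduction

A Jordan pair $V=(V^+,V^-)$ has a projective completion $(X^+,X^-)$, on which its projective elementary group $G$ acts transitively. The main theorem of [BN04] (Theorem 5.3 there) says that, if quasi-inversion is continuous, then $X^\pm$ are manifolds, each element of $G$ is a diffeomorphism, and the two vector groups generating $G$ act smoothly. It does not provide a Lie group. Such a group is known for Banach pairs ([Up85]) and for the associative and hermitian "standard models". Whether there is one in general is asked in [BN04, 10.2], and to our knowledge this has remained open.

Our main result (Theorem 5.3) adds a regular Lie group to the theorem of Bertram and Neeb in every case where this is possible. Such a group exists if and only if $V^\pm$ are Mackey complete locally convex spaces and for each continuous seminorm $p$ there is another one, $q$, with
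$$p\big(T(x_1,y_1)\cdots T(x_n,y_n)v\big)\le n!\,q(v)\prod_{i=1}^n q(x_i)q(y_i)\qquad\text{for all } n .$$
This covers all Mackey complete locally multiplicatively convex pairs with continuous quasi-inversion. The general question has a negative answer: for a certain nuclear Fréchet pair there is not even a suitable topological group (Theorem 6.2). Moreover, $n!$ cannot be replaced by any other power of $n!$ (Theorem 6.3).

Chapter 1 fixes the setting, and Chapter 2 proves necessity. There we need a triangle inequality for group products, known as local $\mu$-convexity ([Gl12]). Hanusch showed that it is equivalent to $C^0$-continuity of the evolution map ([Ha17]), and to $C^\infty$-continuity if the Lie algebra satisfies an *asymptotic estimate*, that is, if iterated brackets are bounded without any factorial ([Ha18]). We obtain the form we need by a dyadic argument of the kind used in rough path theory ([Ly98]).

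Chapters 3 and 4 construct the group. It is a space of paths in a Lie algebra, as in the proof of Lie's third theorem by Duistermaat and Kolk ([DK00, 1.14]). The closest earlier work is [Ha20, Section 5 and Remark 14], where the underlying differential equation is solved, and this group is described, for sequentially complete asymptotic estimate Lie algebras. There, as for the associative algebras of [GN12], the estimates make the Picard series converge. Completeness alone does not solve such equations ([HS26]). A factorial bound gives convergence only on time intervals that shrink as the seminorm grows. We overcome this by an Euler scheme with variable steps whose factors are polynomial automorphisms.

In Chapter 5 we show that the path group acts on $X^\pm$. An integral formula for the Catalan series takes the place of the inverse function theorem. The examples of Chapter 6 are topological variants of the Grassmann algebra constructions of solvable, non-nilpotent Jordan algebras (cf. [ZSSS82]). Chapter 7 lists what remains open.

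**Notation.** We let $\mathbb K\in\{\mathbb R,\mathbb C\}$ and $I=[0,1]$. Seminorms are always continuous. Smoothness is meant over $\mathbb K$, as in [BN04], except in time variables. A locally convex space is *Mackey complete* if its Mackey–Cauchy sequences converge, or equivalently if its smooth curves have Riemann integrals ([KM97, 2.14]). A Lie group modelled on a locally convex space is *regular* if each smooth curve $\xi$ on $I$ in its Lie algebra is the left logarithmic derivative of a curve starting at $1$, whose end point $\operatorname{evol}(\xi)$ depends smoothly on $\xi$. Its Lie algebra is then Mackey complete ([Ne06, Remark II.5.3], [Ha17]).

## 1. Jordan pairs and Lie extensions

**1.1. The projective completion.** Let $V$ be a topological Jordan pair with triple product $T(x,y,v)=T(x,y)v$. Put $Q(x)y=\frac12T(x,y,x)$ and $B(x,y)=1-T(x,y)+Q(x)Q(y)$. Let $\mathfrak d$ be the algebra of inner derivations. We use the Tits–Kantor–Koecher algebra with an Euler element adjoined,
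$$\mathfrak g'=V^+\oplus\mathfrak d\oplus V^-,\qquad \mathfrak g=\mathfrak g'\rtimes\mathbb KE .$$
Here $\operatorname{ad}E$ is $\pm1$ on $V^\pm$ and $0$ on $\mathfrak d$, and $T(x,y,v)=-[[x,y],v]$. The geometry does not depend on this choice of Lie algebra ([BN03, Chapters 6 and 7]).

The automorphisms $e^z:=1+\operatorname{ad}z+\frac12(\operatorname{ad}z)^2$, $z\in V^+\cup V^-$, generate $G$. Let $H\subset G$ be the subgroup preserving the grading. Since $\mathfrak d$ acts faithfully on $V$, it is the stabilizer of $E$. We have $X^\pm=G/e^{V^\mp}H$, with base points $o^\pm$, and $V^\pm\subset X^\pm$ via $z\mapsto e^z.o^\pm$. The transversal pairs in $X^+\times X^-$ form the orbit $G/H$ of $(o^+,o^-)$.

A pair $(x,y)\in V^+\times V^-$ is *quasi-invertible* if $B(x,y)$ and $B(y,x)$ are bijective. This is equivalent to $x^y:=e^y.x\in V^+$. In that case ([Lo95], [BN03])
$$\beta(x,y):=e^{y^x}e^{-x}e^{-y}e^{x^y}\in H,\qquad \beta(x,y)|_{V^+}=B(x,y).\tag{1.1}$$

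**1.2. The manifold structure.** Condition (C1) of [BN04] requires that the quasi-invertible pairs form an open set and that $B(x,y)^{-1}v$ and $B(y,x)^{-1}v$ be continuous in $(x,y,v)$. The weaker condition (C2) requires openness in $x$, and continuity of $B(x,y)^{-1}v$ in $(x,v)$, for each fixed $y$, and likewise with $V^+$ and $V^-$ exchanged.

We use the following parts of [BN04, Theorem 5.3]. Under (C2), the sets $g(V^\pm)$, $g\in G$, form a smooth atlas of $X^\pm$, the group $G$ acts by diffeomorphisms, and $x\mapsto x^y$ has differential $B(x,y)^{-1}$. Under (C1), the groups $V^+$ and $V^-$ act smoothly on $X^\pm$.

The group $\operatorname{Aut}(V)$ of topological automorphisms acts on $\mathfrak g$, fixing $E$, and normalizes $G$. It maps charts linearly to charts. Hence $G\cdot\operatorname{Aut}(V)$ acts on $X^\pm$ by diffeomorphisms, and these are automorphisms of the geometry.

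**1.3. Extensions.** A *Lie extension* for $V$ is a Lie group $L$ acting smoothly on $X^+$ and $X^-$, together with smooth homomorphisms $\iota_\pm:V^\pm\to L$ such that $\iota_\pm(z)$ acts as $e^z$. A *topological extension* is defined in the same way, with a topological group and continuous maps. The action need not be effective; the group $\mathrm{GL}_2(A)$ proposed in [BN04, 10.2] for an associative algebra $A$ has a kernel as well. The maps $\iota_\pm$ exclude the trivial solution given by $G$ with the discrete topology.

**1.4. The factorial condition.** For a locally convex Jordan pair we consider the following condition.

**(F)** For each seminorm $p$ on $V^+\oplus V^-$ there is a seminorm $q$ such that, for all $n\ge0$, $x_i,v\in V^\pm$ and $y_i\in V^\mp$,
$$p\big(T(x_1,y_1)\cdots T(x_n,y_n)v\big)\le n!\,q(v)\prod_i q(x_i)q(y_i).$$

In estimates of this kind, factors $C^{n+1}$ can be absorbed into $q$. We do so without comment.

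## 2. Necessary conditions

**Lemma 2.1.** *Let $L$ be a regular Lie group. Identify a neighbourhood of $1$ with a convex $0$-neighbourhood of the model space by a chart sending $1$ to $0$. For each neighbourhood $U$ of $1$ there is a seminorm $q$ such that $\sum q(z_i)\le1$ implies $z_1\cdots z_n\in U$.*

**Proof.** We only use seminorms whose unit balls lie in the chart. Call $\theta\in(0,1]$ *admissible for $U$* if, for some $q$, the inequality $\sum q(z_i)^\theta\le1$ implies $z_1\cdots z_n\in U$.

*Step 1. Each $U$ has an admissible exponent.* There are $p$ and $k$ such that $\operatorname{evol}(\xi)\in U$ whenever $p(\xi^{(j)})\le1$ on $I$ for $j\le k$. Fix a smooth $f:I\to I$ equal to $0$ near $0$ and to $1$ near $1$. Let $\xi_z$ be the logarithmic derivative of $t\mapsto f(t)z$. It is the Maurer–Cartan form at $f(t)z$ applied to $f'(t)z$. Hence there is $q$ with $p(\xi_z^{(j)})\le q(z)$ for $j\le k$ and $q(z)\le1$.

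Let $\theta=1/(k+1)$ and $\sum q(z_i)^\theta<1$. Divide $I$ into intervals of lengths $l_i>q(z_i)^\theta$, and concatenate the curves $\xi_{z_i}$, rescaled to these intervals. On the $i$-th interval the $j$-th derivative is bounded by $l_i^{-1-j}q(z_i)\le1$. Thus $z_1\cdots z_n\in U$, and $\theta$ is admissible with seminorm $2q$.

*Step 2. If $\theta$ is admissible for $U$, so is $\theta'=\min(1,3\theta/2)$.* Let $q$ belong to $\theta$. By the mean value theorem there are a neighbourhood $U'$ of $1$ and $q'\ge q$ with $q(czc^{-1})\le q'(z)$ for $c\in U'$ and $q'(z)\le1$. Let $\theta_1$ be admissible for $U'$, with seminorm $q_1$. The map $R(a,b,c)=abc\,(a+b+c)^{-1}$ and its differential vanish at $0$. So there is $r\ge q',q_1$ such that
$$q'(R(a,b,c))\le (r(a)+r(b)+r(c))^2$$
whenever the right side is at most $1$.

Suppose $\sum r(z_i)^{\theta'}\le\varepsilon\le1$. For an interval $J$ of indices put
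$$\omega(J)=\sum_{i\in J}r(z_i)^{\theta'},\qquad z_J=\sum_{i\in J}z_i,\qquad S_J=\Big(\prod_{i\in J}z_i\Big)z_J^{-1}.$$
Then $\sum_{i\in J}r(z_i)\le\omega(J)^{1/\theta'}$. A non-empty $J$ splits into consecutive parts $J_0,\{i\},J_1$ with $\omega(J_0),\omega(J_1)\le\omega(J)/2$. With $c=z_{J_0}z_i$ we have
$$S_J=S_{J_0}\cdot cS_{J_1}c^{-1}\cdot R(z_{J_0},z_i,z_{J_1}).$$

Iterate this, starting with $J=\{1,\dots,n\}$. Generation $d$ has at most $2^d$ intervals, each with $\omega\le2^{-d}\varepsilon$. We obtain $z_1\cdots z_n$ as a product of conjugates of the terms $R$, followed by $z_{\{1,\dots,n\}}$. Each conjugating element has at most two factors from generation $d$, and these satisfy $r\le2^{-d}\varepsilon$. It lies in $U'$ as soon as $2\sum_d(2^{-d}\varepsilon)^{\theta_1}\le1$. The sum of $q^\theta$ over the new factors is then at most
$$\varepsilon^\theta+\sum_{d\ge0}2^d(2^{-d}\varepsilon)^{2\theta/\theta'}.$$
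Since $2\theta/\theta'\ge4/3$, this is at most $1$ for small $\varepsilon$, independently of $n$. Rescaling $r$ proves Step 2. Finitely many applications show that $1$ is admissible. ∎

**Proposition 2.2.** *If a (C2)-pair $V$ has a regular Lie extension, then $V$ satisfies (C1), the spaces $V^\pm$ are locally convex and Mackey complete, and (F) holds.*

**Proof.** By symmetry we treat one sign. The map $(x,y)\mapsto\iota_-(y).x$ from $V^+\times V^-$ to $X^+$ is smooth. The preimage of $V^+$ is the set of quasi-invertible pairs, and the partial differential there is $B(x,y)^{-1}$. This gives (C1). Differentiating $\iota_+(x).o^+=x$ shows that $V^+$ is isomorphic to a complemented subspace of the Lie algebra of $L$. So it is locally convex and Mackey complete.

Given $p$, choose a neighbourhood $U$ of $1$ and a seminorm $q$ such that $g.v\in V^+$ and $p(g.v)\le1$ for $g\in U$, $q(v)\le1$. Let $q_L$ be given by Lemma 2.1. The map
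$$\tilde\beta(x,y)=\iota_-(y^x)\,\iota_+(-x)\,\iota_-(-y)\,\iota_+(x^y)$$
is smooth near $(0,0)$, and equals $1$ if $x=0$ or $y=0$. After enlarging $q$, we therefore have $q_L(\tilde\beta(x,y))\le q(x)q(y)$ for $q(x),q(y)\le1$.

Let $x_i,y_i,v$ lie in the unit ball of $q$, and let $\sigma_i=\pm1$. By (1.1),
$$p\big(B(\sigma_1x_1/n,y_1)\cdots B(\sigma_nx_n/n,y_n)v\big)\le1 .$$
Multiply the vector by $\sigma_1\cdots\sigma_n$ and average over the signs. The odd part of $B(sx,y)$ in $s$ is $-sT(x,y)$. Hence $p(T(x_1,y_1)\cdots T(x_n,y_n)v)\le n^n\le e^nn!$, and (F) follows by homogeneity. ∎

## 3. Factorial estimates and elementary curves

In Chapters 3 and 4, $V$ is a locally convex Jordan pair satisfying (F). Quasi-inverses are not used.

**3.1. The topology of $\mathfrak g$.** A seminorm $q$ on $V^+\oplus V^-$ and a constant $c>0$ define the *projective seminorm*
$$x+D+y+\lambda E\ \mapsto\ q(x)+q(y)+c|\lambda|+\inf\Big\{\sum q(x_j)q(y_j):D=\sum[x_j,y_j]\Big\}.$$
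These seminorms make $\mathfrak g$ a locally convex Lie algebra, because $T$ is continuous and $[D,[x,y]]=[Dx,y]+[x,Dy]$. It is Hausdorff because $\mathfrak d$ acts continuously and faithfully on $V$. Hats denote completions.

**Lemma 3.2.** *For each seminorm $p$ on $\hat{\mathfrak g}$ there is $q\ge p$ such that, for all $n$ and all $v\in\hat{\mathfrak g}$,*
$$p(\operatorname{ad}z_1\cdots\operatorname{ad}z_n\,v)\le\Gamma(1+n/2)\,q(v)\prod q(z_i)\qquad(z_i\in V^+\cup V^-),\tag{3.1}$$
$$p(\operatorname{ad}z_1\cdots\operatorname{ad}z_n\,v)\le n!\,q(v)\prod q(z_i)\qquad(z_i\in\hat{\mathfrak g}').\tag{3.2}$$

We then write $p\prec q$.

**Proof.** Consider (3.1). By continuity of the bracket we may remove one operator at each end. So assume $v\in V^\pm$ and $n=2N$, and group the operators in consecutive pairs. If the expression is non-zero, each pair acts in one of two ways: as the derivation $\operatorname{ad}[z,z']$, where $z,z'$ have opposite degrees, or as $Q(z,z'):=\operatorname{ad}z\operatorname{ad}z'$, where they have equal degrees. Let there be $k$ pairs of the first kind and $m=N-k$ of the second.

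Move the derivations to the right by the Leibniz rule. We obtain a sum of terms
$$Q(u_1,u_2)\cdots Q(u_{2m-1},u_{2m})u_0,\tag{3.3}$$
where $u_j$ is an original vector to which $k_j$ of the derivations have been applied, and $\sum k_j=k$. At most $k!/\prod k_j!$ terms have a given $(k_j)$.

For $a,b\in V^\pm$ and $c,d\in V^\mp$, the Jacobi identity gives, on $V^\pm$,
$$Q(a,b)Q(c,d)=\operatorname{ad}[a,[[b,c],d]]+\operatorname{ad}[a,d]\operatorname{ad}[b,c]+\operatorname{ad}[a,c]\operatorname{ad}[b,d].$$
Apply this to the factors of (3.3) two at a time, removing the first factor by continuity if $m$ is odd. Then (F) gives a seminorm $r$, depending only on $p$, for which (3.3) has $p$-seminorm at most $m!\prod r(u_j)$. Applying (F) to $r$ bounds $r(u_j)$ by $k_j!$ times the product of the $q$-seminorms of its entries. The total coefficient is at most $m!\,k!\binom{k+2m}{k}\le4^NN!$. This proves (3.1).

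For (3.2) take $q$ projective. Expand each $z_i\in\mathfrak g'$ into elements of $V^\pm$ and brackets $[x,y]$, and write $\operatorname{ad}[x,y]$ as a commutator. Each resulting monomial has at most $2n$ factors. Now use (3.1), take infima, and pass to the completion. ∎

**3.3. Letters.** A *letter* is an automorphism $e^z$ with $z\in V^+\cup V^-$, or a commutator
$$\kappa(x,y)=e^ye^{-x}e^{-y}e^x,\qquad x\in V^+,\ y\in V^-.$$
Its *$q$-weight* is $q(z)$, respectively $\max(q(x),q(y))^2$. For a sequence $\lambda=(\lambda_i)$ of non-negative numbers put
$$M(\lambda)=\int_0^\infty e^{-\tau}\prod_i\big(1+C\lambda_i(1+\tau)\big)^4\,d\tau,$$
where $C\ge1$ is an absolute constant fixed in the next proof.

**Lemma 3.4.**

(i) *If $p\prec q$ and $w$ is a product of letters of $q$-weights at most $\lambda_1,\dots,\lambda_m$, then $p(wv-v)\le(M(\lambda)-1)q(v)$.*

(ii) *If $\sum\lambda_i\le1/(8C)$, then $M(\lambda)-1\le C'\sum\lambda_i$, with an absolute constant $C'$.*

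(iii) *$M(\lambda)$ is finite for every summable sequence $\lambda$.*

**Proof.** A letter $\kappa(x,y)$ is a non-commutative polynomial of degree at most $8$ in $\operatorname{ad}x$ and $\operatorname{ad}y$, with constant term $1$ and no linear term. Expand $w$, and apply (3.1) together with $\Gamma(1+n/2)=\int_0^\infty e^{-\tau}\tau^{n/2}d\tau$. Under the integral, a letter of weight $\lambda$ contributes at most
$$1+\lambda\tau^{1/2}+\tfrac12\lambda^2\tau,\qquad\text{respectively}\qquad 1+C_0\sum_{j=2}^8(\lambda\tau)^{j/2},$$
with $C_0$ absolute. Both are at most $(1+C\lambda(1+\tau))^4$ for a suitable $C$. This proves (i).

The product defining $M$ is at most $\exp(4C(1+\tau)\sum\lambda_i)$, which gives (ii). For (iii), apply this bound to a tail of sum at most $1/(8C)$. The remaining factors form a polynomial in $\tau$. ∎

**3.5. Elementary curves.** Consider a curve $w(t)=e^{f_1(t)z_1}\cdots e^{f_m(t)z_m}$ in $G$, with $z_i\in V^+\cup V^-$ and continuous real functions $f_i$ vanishing at $0$. We call it *elementary* if there is a piecewise continuous curve $\delta w$ in $\mathfrak g'$ with $(wv)'=[\delta w,wv]$ for all $v\in\hat{\mathfrak g}$, outside a finite set of times.

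We have $\delta(w_1w_2)=\delta w_1+w_1\delta w_2$. Applying this rule in the variable $\sqrt s$ shows that $s\mapsto\kappa(\sqrt s\,x,\sqrt s\,y)$ is elementary, with logarithmic derivative
$$[x,y]+\sum_{m=3}^7s^{m/2-1}P_m(x,y).\tag{3.4}$$
Here $P_m$ is a universal homogeneous Lie polynomial of degree $m$.

**Proposition 3.6.** *Let $\xi:I\to\hat{\mathfrak g}'$ be continuous, $q$ a seminorm and $\varepsilon>0$. There is an elementary curve $w$ with $q(w\xi-\delta w)\le\varepsilon$ on $I$.*

**Proof.** Put $P_2(x,y)=[x,y]$. Choose $q\prec r\prec r_1\le r_2$ with $r_2$ projective and
$$r_1(P_m(x,y))\le\max(r_2(x),r_2(y))^m\qquad(2\le m\le7).$$
Weights will be $r_2$-weights. Fix $R>\sup r_2(\xi)$.

*Step 1. One step of the scheme.* Let $z\in\mathfrak g'$ with $r_2(z)<R$. After rescaling the factors of each bracket, we can write $z=x+y+\sum_j[x_j,y_j]$ with
$$r_2(x)+r_2(y)+\sum_j\lambda_j<R,\qquad\lambda_j=\max(r_2(x_j),r_2(y_j))^2 .$$
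Put
$$u_z(s)=e^{sx}e^{sy}\prod_j\kappa(\sqrt s\,x_j,\sqrt s\,y_j).$$
Its total weight is at most $Rs$. Let $s\le s_0:=1/(8CR)$. By Lemma 3.4, every partial product $u$ satisfies $r(uv-v)\le C'Rs\,r_1(v)$. By (3.4), the logarithmic derivative of the $j$-th commutator differs from $[x_j,y_j]$ by at most $5\lambda_j\sqrt{Rs}$ in $r_1$. The product rule now gives
$$r(\delta u_z(s)-z)+r\big(u_z(s)\xi(t)-\xi(t)\big)\le C_R\sqrt s\qquad(s\le s_0,\ t\in I).\tag{3.5}$$
The constant $C_R$ depends only on $R$, and not on the number of brackets.

*Step 2. Choice of the steps.* Let $\omega$ be the modulus of continuity of $\xi$ for $r$. Choose a non-increasing function $h:[1,\infty)\to(0,s_0]$ such that $C_R\sqrt s+\omega(s)\le\varepsilon/(2M)$ for $s\le h(M)$.

Start with $t_0=0$ and $w(0)=1$. Suppose $w$ is defined up to $t_k<1$. Let $M_k$ be the value of $M$ on the list of weights of the letters of $w(t_k)$. Choose $z_k\in\mathfrak g'$ with $r_2(z_k)<R$ and $r(z_k-\xi(t_k))\le\varepsilon/(2M_k)$. Put
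$$t_{k+1}=\min(1,t_k+h(M_k)),\qquad w(t_k+s)=w(t_k)u_{z_k}(s)\quad(0\le s\le t_{k+1}-t_k).$$
On this interval $w\xi-\delta w=w(t_k)(u_{z_k}\xi-\delta u_{z_k})$. By (3.5), the last factor has $r$-seminorm at most $\varepsilon/M_k$. By Lemma 3.4(i), $q(w(t_k)v)\le M_k\,r(v)$. So the required estimate holds.

*Step 3. The scheme reaches $1$.* Otherwise $\sum_kh(M_k)\le1$. The weights of all the letters used then form a single sequence $\lambda$ of sum at most $R$. By Lemma 3.4(iii), $M_k\le M(\lambda)<\infty$. Hence $h(M_k)\ge h(M(\lambda))>0$ for all $k$, a contradiction. ∎

## 4. The path group

**4.1. The linear equation.** Let $\xi:I\to\hat{\mathfrak g}'$ be piecewise continuous. A *solution for $\xi$* is an equicontinuous, pointwise continuous family of linear maps $\Psi(t)$, from $\hat{\mathfrak g}$ to a complete locally convex space, such that $(\Psi v)'=\Psi[\xi,v]$ outside a finite set. The terms of the Picard series are $\Phi_0=1$ and
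$$\Phi_n(s,t)v=\int_s^tdt_n\int_s^{t_n}dt_{n-1}\cdots\int_s^{t_2}dt_1\ \operatorname{ad}\xi(t_1)\cdots\operatorname{ad}\xi(t_n)\,v .$$
If $p\prec q$ and $a=|\int_s^tq(\xi)|$, then (3.2) gives $p(\Phi_n(s,t)v)\le a^nq(v)$. Let $\pi_p$ be the natural map to the Banach space $\hat{\mathfrak g}_p$ defined by $p$. As long as $a\le\frac12$, the series $\sum\pi_p\Phi_n(s,t)$ is a solution with value $\pi_p$ at $t=s$.

**Proposition 4.2.**

(i) *A solution is determined by its value at one time.*

(ii) *There is a $\hat{\mathfrak g}$-valued solution $\gamma_\xi$ with $\gamma_\xi(0)=1$. Its values are automorphisms of the topological Lie algebra $\hat{\mathfrak g}$.*

(iii) *For continuous $\xi$ there is a net of elementary curves $w$ such that $w(t)v\to\gamma_\xi(t)v$ uniformly in $t$, for every $v$.*

(iv) *The maps $(\xi,t,v)\mapsto\gamma_\xi(t)^{\pm1}v$ are smooth on $C^\infty(I,\hat{\mathfrak g}')\times I\times\hat{\mathfrak g}$.*

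**Proof.** (i) Suppose $\Psi(s)=0$. For a seminorm $\|\cdot\|$ on the target, choose $p\prec q$ with $\|\Psi(t)v\|\le p(v)$ for all $t$. Iterating the integral equation gives $\|\Psi(t)v\|\le a^nq(v)$ for all $n$. So $\|\Psi(t)v\|$ vanishes within a distance of $s$ that does not depend on $s$. Repeating the argument covers $I$.

(ii) First let $\xi$ be continuous, and let $p\prec q$. By Proposition 3.6 there is an elementary curve $w$ such that $\rho=w\xi-\delta w$ satisfies $q(\rho)\le\frac12$. The Picard series gives a solution $A$ for $\rho$ on all of $I$, with $A(0)=\pi_p$. Since $w(t)$ is an automorphism,
$$(Awv)'=A[\rho+\delta w,wv]=Aw[\xi,v].$$
Thus $Aw$ is a solution for $\xi$ with initial value $\pi_p$. By (i) these solutions are compatible as $p$ varies. They define $\gamma_\xi$, with values in $\hat{\mathfrak g}=\varprojlim\hat{\mathfrak g}_p$.

By rescaling time, reversing it and composing, we obtain for piecewise continuous $\xi$ and every $s$ a solution $t\mapsto\gamma(s,t)$ with $\gamma(s,s)=1$. By (i), $\gamma(s',s)\gamma(s,t)=\gamma(s',t)$. So $\gamma_\xi(t)$ has the continuous inverse $\gamma(t,0)$. Comparison with the Picard series gives, for $p\prec q$ and $a\le\frac12$,
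$$p(\gamma(s,t)v-v)\le2a\,q(v),\qquad p\big(\gamma(s,t)v-v-\Phi_1(s,t)v\big)\le2a^2q(v).\tag{4.1}$$
It follows that the inverses are equicontinuous and that $(\gamma_\xi^{-1}v)'=-[\xi,\gamma_\xi^{-1}v]$. By the Jacobi identity, $\gamma_\xi[\gamma_\xi^{-1}u,\gamma_\xi^{-1}v]$ is constant. Hence $\gamma_\xi(t)$ is an automorphism. In particular it preserves $\hat{\mathfrak g}'$, the closed commutator algebra.

(iii) The computation above and (i) give $\gamma_\xi=\gamma_\rho w$. By Proposition 3.6 we can let $\rho\to0$ uniformly. Now apply (4.1) to $\gamma_\rho^{-1}$.

(iv) By (i), $\gamma_{\xi+\eta}=\gamma_{\rho}\gamma_\xi$ with $\rho=\gamma_\xi\eta$. Together with (4.1), this shows that both maps are continuous. It also shows that their derivatives with respect to $\xi$ in the direction $\eta$ are
$$[Y,\gamma_\xi(t)v]\quad\text{and}\quad-\gamma_\xi(t)^{-1}[Y,v],\qquad\text{where } Y=\int_0^t\gamma_\xi(s)\eta(s)\,ds .$$
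These are $\mathbb K$-linear in $\eta$. All first partial derivatives are thus built from the two maps themselves by evaluation, brackets and integration. Smoothness follows by induction on the order. ∎

**4.3. A Mackey complete subalgebra.** From now on assume that $V^\pm$ are Mackey complete. Put
$$\mathfrak l=V^+\oplus\{D\in\hat{\mathfrak d}:[D,V^\pm]\subset V^\pm\}\oplus V^- .$$
This is a Mackey complete subalgebra of $\hat{\mathfrak g}'$ containing $\mathfrak g'$. It equals $\hat{\mathfrak g}'$ if $V^\pm$ are complete.

**Lemma 4.4.** *If $\xi\in C^\infty(I,\mathfrak l)$, then $\gamma_\xi(t)^{\pm1}$ preserves $\mathfrak l$ and $\mathfrak l+\mathbb KE$.*

**Proof.** For $v\in\mathfrak l+\mathbb KE$ and $n\ge1$, the term $\Phi_n(s,t)v$ is an iterated integral of smooth curves in $\mathfrak l$. So it lies in $\mathfrak l$.

By Proposition 4.2(iv), $\lambda\mapsto\gamma_{\lambda\xi}(s)^{-1}\gamma_{\lambda\xi}(t)v$ is an entire function of $\lambda\in\mathbb C$. (If $\mathbb K=\mathbb R$, apply the proposition to $V_{\mathbb C}$, which also satisfies (F).) Applying the maps $\pi_p$, we see that its Taylor coefficients at $0$ are the $\Phi_n(s,t)v$. Hence the sequence $2^n\Phi_n(s,t)v$ is bounded. The Picard series is therefore Mackey convergent, with sum $\gamma(s,t)v\in v+\mathfrak l$. ∎

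**Theorem 4.5.** *With the pointwise product $\xi*\eta=\gamma_\eta^{-1}\xi+\eta$, the space $L_V=C^\infty(I,\mathfrak l)$ is a regular Lie group over $\mathbb K$, and $\gamma_{\xi*\eta}=\gamma_\xi\gamma_\eta$.*

**Proof.** The last identity follows from Proposition 4.2(i) and implies associativity. The unit is $0$, and the inverse of $\xi$ is $-\gamma_\xi\xi$. A smooth map $U\times I\to\mathfrak l$ induces a smooth map $U\to C^\infty(I,\mathfrak l)$. So the group operations are smooth by Proposition 4.2(iv) and Lemma 4.4.

The differential at $0$ of left multiplication by $\xi$ sends $\zeta$ to $\zeta-[Z,\xi]$, where $Z(t)=\int_0^t\zeta$. For a smooth curve $s\mapsto\zeta_s$ in the Lie algebra, the evolution equation is therefore
$$\partial_s\xi_s(t)=\zeta_s(t)-[Z_s(t),\xi_s(t)],\qquad\xi_0=0 .$$
Let $Z^t\in C^\infty(I,\mathfrak l)$ be the curve $s\mapsto Z_s(t)$. The equation is solved by
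$$\xi_s(t)=\gamma_{Z^t}(s)^{-1}\int_0^s\gamma_{Z^t}(\sigma)\zeta_\sigma(t)\,d\sigma .$$
This is smooth in $(\zeta,s,t)$, which proves regularity. ∎

## 5. Regular Lie extensions

In the next two lemmas, $V$ is a Mackey complete locally convex (C1)-pair satisfying (F). For $g\in\operatorname{Aut}(\hat{\mathfrak g})$ put $\chi(g)=(-\mathrm{pr}_+\,gE,\ \mathrm{pr}_-\,gE)$, where $\mathrm{pr}_\pm$ are the projections to degree $\pm1$. For $a\in V^+$ and $y\in V^-$ we have $e^ae^yE=E-a+Q(a)y+[a,y]+y$. So if $hE=E$, then
$$\chi(e^ae^yh)=\psi(a,y):=(a-Q(a)y,\ y).\tag{5.1}$$

**Lemma 5.1.** *The map $\psi$ restricts to a diffeomorphism $\Omega_1\to\Omega_2$ between open $0$-neighbourhoods in $V^+\times V^-$.*

**Proof.** Let $J_y=\mathbb K1\oplus V^+$ be the unital hull of the homotope with product $\frac12T(a,y,b)$, so that $a^2=Q(a)y$. By [Lo75, §3], $(x,y)$ is quasi-invertible exactly when $1-x$ is invertible in the Jordan algebra $J_y$, and then $(1-x)^{-1}=1+x^y$. Also $(sx)^y=s\,x^{sy}$.

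The rational expressions in one element $a\in J_y$, with invertible denominators, form an associative subalgebra. Indeed, finitely many of them have a common denominator $g(a)$. The subalgebra generated by $a$ and $g(a)^{-1}$ is special by Shirshov's theorem on two generators ([ZSSS82]). In an associative envelope $g(a)^{-1}$ is the usual inverse, so it commutes with $a$.

Let $d\mu=\frac1{2\pi}\sqrt{(4-s)/s}\,ds$ on $[0,4]$. The moments of $\mu$ are the Catalan numbers. Their recursion $C_n=\sum_{i+j=n-1}C_iC_j$ says that
$$\iint\frac{f(s)-f(t)}{s-t}\,d\mu(s)\,d\mu(t)=\int f\,d\mu-f(0)\tag{5.2}$$
for polynomials $f$. By density it holds for scalar $C^1$-functions, and hence for smooth curves in $V^+$.

On the open set where $(x,sy)$ is quasi-invertible for all $s\in[0,4]$, put
$$c(x,y)=\int x^{sy}\,d\mu(s).$$
The substitution $s=4\sin^2\vartheta$ turns $d\mu$ into $\frac4\pi\cos^2\vartheta\,d\vartheta$. So $c$ is a smooth map into $V^+$. The curve $f(s)=x^{sy}=x(1-sx)^{-1}$ satisfies $f(s)-f(t)=(s-t)f(s)f(t)$. Thus (5.2) gives $c^2=c-x$, that is, $\psi(c(x,y),y)=(x,y)$.

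Conversely, let $(a,y)$ be near $0$, and put $x=a-a^2$ and $c=c(x,y)$. Then $c$ lies in the closure of the algebra of rational expressions in $a$, which is associative. There $b=1-a-c$ satisfies $b(c-a)=0$, so the quadratic operator of $b$ annihilates $c-a$. By (C1), $b$ is invertible for $(a,y)$ near $0$. Hence $c=a$, and $(x,y)\mapsto(c(x,y),y)$ is a two-sided local inverse of $\psi$. ∎

**Lemma 5.2.** *For $\xi$ in an open $0$-neighbourhood $W\subset L_V$ we have $\gamma_\xi(1)=e^{a}e^{y}h$, where $h\in\operatorname{Aut}(V)$ and $(a,y)\in V^+\times V^-$ depends smoothly on $\xi$.*

**Proof.** Let $W$ consist of those $\xi$ for which $\chi(\gamma_\xi(t))\in\Omega_2$ for all $t$. For an automorphism $g$ with $\chi(g)\in\Omega_2$, consider the property
$$gE=e^ae^yE,\qquad\text{where }(a,y)=\psi^{-1}(\chi(g))\in\Omega_1.\tag{5.3}$$

Let $w$ be an elementary curve with $\chi(w(t))\in\Omega_2$ for all $t$. The times at which $w(t)$ satisfies (5.3) form a closed set containing $0$. We show that it is open. At such a time $t_0$ we have $w(t_0)\in e^{a_0}e^{y_0}H$ with $(a_0,y_0)\in\Omega_1$. By 1.2, $a(t)=w(t).o^+$ is continuous, and it lies in $V^+$ for $t$ near $t_0$. For these $t$ we have $w(t)\in e^{a(t)}e^{y(t)}H$, where $y(t)=\mathrm{pr}_-\,w(t)E$ is continuous. So $(a(t),y(t))\in\Omega_1$ near $t_0$, and (5.1) gives (5.3). Consequently $w(1)$ satisfies (5.3).

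Now let $\xi\in W$. The curves of Proposition 4.2(iii) eventually satisfy $\chi(w(t))\in\Omega_2$ for all $t$. Passing to the limit, $\gamma_\xi(1)$ satisfies (5.3). Hence $h=e^{-y}e^{-a}\gamma_\xi(1)$ fixes $E$. By Lemma 4.4 it maps $\mathfrak l$ onto itself, and therefore $V^\pm$ onto $V^\pm$. Since $V^\pm$ and $E$ generate $\hat{\mathfrak g}$ topologically, $h$ is the automorphism induced by an element of $\operatorname{Aut}(V)$. Smoothness of $(a,y)$ is clear from (5.3). ∎

**Theorem 5.3.** (Regular Lie extensions) *For a real or complex (C2)-Jordan pair $V$ the following are equivalent.*

(a) *$V$ has a regular Lie extension.*

(b) *$V$ satisfies (C1), the spaces $V^\pm$ are locally convex and Mackey complete, and (F) holds.*

*In this case the contractible group $L_V$ is such an extension. It acts transitively on $X^+$, on $X^-$ and on the transversal pairs, through a homomorphism to $G\cdot\operatorname{Aut}(V)$ whose image contains $G$.*

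**Proof.** Proposition 2.2 shows that (a) implies (b). Assume (b). The connected group $L_V$ is generated by $W$. By Lemma 5.2, the homomorphism $\xi\mapsto\gamma_\xi(1)$ therefore takes values in $G\cdot\operatorname{Aut}(V)$. So $L_V$ acts on $X^\pm$ by diffeomorphisms.

For $z\in V^\pm$ let $\iota_\pm(z)$ be the constant path with value $z$. Then $\gamma_z(t)=e^{tz}$, and $z*z'=z+z'$ for $z,z'$ of equal degree. Thus $\iota_\pm$ are smooth homomorphisms of the required kind. The image of $L_V$ contains $G$, which gives transitivity.

For $(\xi,v)$ near $(0,0)$ in $L_V\times V^+$, Lemma 5.2 gives
$$\xi.v=a+(hv)^y .$$
Here $hv=e^{-y}e^{-a}\gamma_\xi(1)v$ is computed in $\mathfrak l$ and is smooth in $(\xi,v)$. So the action is smooth near $(0,o^+)$. Near an arbitrary point $(\xi_0,\eta.o^+)$, smoothness follows from
$$\xi.x=(\xi_0*\eta).\Big(\big((\xi_0*\eta)^{-1}*\xi*\eta\big).(\eta^{-1}.x)\Big).$$
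Exchanging $V^+$ with $V^-$ and $E$ with $-E$ does not change $L_V$, and gives the claim for $X^-$. ∎

**Corollary 5.4.** *Let $V$ be a Mackey complete (C1)-pair which is locally multiplicatively convex, that is, topologized by seminorms with $p(T(x,y,v))\le p(x)p(y)p(v)$. Then $V$ has a regular Lie extension.* ∎

**Corollary 5.5.** *Let $V$ be a (C1)-Jordan triple system whose underlying pair satisfies (b). Let $M^{(p)}\subset X^+$ be the symmetric space of non-isotropic points of its polarity $p$ ([BN04, Theorem 6.3]). Then a regular Lie group acts smoothly on $M^{(p)}$ by automorphisms, and transitively on each connected component.*

**Proof.** Extend the involution $\theta$ of the pair to $\hat{\mathfrak g}$ by $\theta E=-E$. For $\xi\in C^\infty(I,\mathfrak l^\theta)$, the maps $\gamma_\xi(t)$ commute with $\theta$, by Proposition 4.2(i). So the formulas of Theorem 4.5 make $C^\infty(I,\mathfrak l^\theta)$ a regular Lie group. Its action commutes with $p$, and hence is by automorphisms of $M^{(p)}$.

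Identify the transversal pairs with the orbit $GE\subset\mathfrak g$. This map is smooth, being equivariant and given by $(x,b)\mapsto e^xe^{b^{-x}}E$ near the base point. For a smooth curve $x(t)$ in $M^{(p)}$, the pairs $(x(t),p(x(t)))$ give a smooth curve $F$ in $GE$ with $\theta F=-F$. The same formula shows that $F'\in[\mathfrak g,F]$, so $(\operatorname{ad}F)^2F'=F'$. The curve $\xi=[F,F']$ lies in $\mathfrak l^\theta$, and $(\gamma_\xi F)'=\gamma_\xi([\xi,F]+F')=0$. Hence $\xi.x(1)=x(0)$. ∎

## 6. Jordan pairs without Lie extension

**6.1. A family of nil algebras.** Consider the Grassmann algebra on $e_1,e_2,\dots$, with its basis $e_S$ indexed by finite sets, and the submultiplicative norms
$$\Big\|\sum c_Se_S\Big\|_{(j)}=\sum|c_S|\prod_{i\in S}i^j\qquad(j\ge0).$$
Let $\Lambda$ be its completion, either for $\|\cdot\|=\|\cdot\|_{(0)}$ alone or for all these norms. In the second case $\Lambda$ is nuclear by the Grothendieck–Pietsch criterion, since $\prod(1+i^{-2})<\infty$. Let $N\subset\Lambda$ be the closed span of the $e_i$.

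Let $F$ be a Fréchet space of sequences $m=(m_k)_{k\ge0}$ in $\Lambda$, containing the finite ones, for which
$$N\times F\to F,\qquad a\cdot m=(am_{k+1})_{k\ge0}$$
is defined and continuous. The operators $m\mapsto a\cdot m$ anticommute. Represent $(a,m)\in J:=N\oplus F$ by the operator $(f,\lambda)\mapsto(a\cdot f+\lambda m,0)$ on $F\oplus\mathbb K$. For $x=(a,m)$, $y=(b,m')$ and $z=(c,m'')$ we find $x^2=(0,a\cdot m)$, $x^3=0$, $(xy)^2=0$ and
$$T(x,y,z)=xyz+zyx=(0,\ a\cdot b\cdot m''+c\cdot b\cdot m).\tag{6.1}$$

So $J$ is a special Jordan algebra. Since $B(x,y)z=(1-xy)z(1-yx)$, we have $B(x,y)^{-1}=B(-x,y)$ for all $x,y$. Thus $(J,J)$ is a Fréchet (C1)-pair with $X^\pm=J$.

**Theorem 6.2.** *Take $\Lambda$ nuclear and $F=\Lambda^{\mathbb N_0}$ with the product topology. The nuclear Fréchet (C1)-pair $(J,J)$ has no topological extension, and hence no Lie extension. Moreover, no separable topological group acts continuously on $X^+$ so as to induce all the transformations in $G$.*

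**Proof.** Let a topological group $L$ act continuously on $J$. For $w=(a,m)\in J$ write $w_0=m_0$. There are neighbourhoods $U$ of $1$ and $W$ of $0$ with $\|(g.w)_0\|<1$ for $g\in U$, $w\in W$. For some $n\ge1$, the set $W$ contains all sequences $m$ concentrated in position $2n$.

For $s\in\mathbb K$ put $g_s=\prod_{i=1}^n\beta(se_{2i-1},e_{2i})\in G$. On $F$ the $i$-th factor is $m\mapsto m-s\,e_{2i-1}\cdot e_{2i}\cdot m$. For $m$ concentrated in position $2n$ we get
$$(g_sm)_0=(-s)^ne_1\cdots e_{2n}\,m_{2n}.$$
If $s\ne0$, this is unbounded as $m$ varies. So no element of $U$ acts on $F$ like a $g_s$ with $s\neq0$.

In a topological extension, (1.1) lifts $s\mapsto g_s$ to a continuous curve in $L$ with value $1$ at $0$. This is a contradiction.

If $L$ is separable, it is covered by countably many left translates of a neighbourhood $U_1$ of $1$ with $U_1^{-1}U_1\subset U$. If every $g_s$ had a lift, the lifts of two of them, $g_s$ and $g_t$ with $s\ne t$, would lie in one translate. Since $g_s^{-1}g_t=g_{t-s}$ on $F$, this is again impossible. ∎

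With the uncompleted Grassmann algebra and the norm $\|\cdot\|$, the same proof gives a (C1)-pair without topological extension over every field of characteristic zero with a non-trivial absolute value, for instance $\mathbb Q_p$.

**Theorem 6.3.** *Take $\Lambda$ Banach. For $\alpha>0$ let $J_\alpha=N\oplus F_\alpha$, where $F_\alpha$ consists of the sequences for which all the norms*
$$\|m\|_R=\sum_kR^k(k!)^{-\alpha/2}\|m_k\|\qquad(R\ge1)$$
*are finite. Condition (F) with $(n!)^\sigma$ in place of $n!$ holds for $(J_\alpha,J_\alpha)$ exactly when $\sigma\ge\alpha$. In particular this pair is never locally multiplicatively convex, and it has a regular Lie extension exactly when $\alpha\le1$.*

**Proof.** From $(k+j)!\le2^{k+j}k!\,j!$ we get
$$\|(m_{k+j})_k\|_R\le(j!)^{\alpha/2}\|m\|_{2^{\alpha/2}R}.$$
The case $j=1$ shows that 6.1 applies. By (6.1), a product of $n$ operators $T(x_i,y_i)$ involves $2n$ shifts. As $(2n)!\le4^n(n!)^2$, the estimate holds with $\sigma=\alpha$.

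Now let $m$ have the entry $1$ in position $2n$ and no other entry. Then
$$\|T(e_1,e_2)\cdots T(e_{2n-1},e_{2n})m\|_1=1,\qquad\|m\|_R\le R^{2n}(n!)^{-\alpha}.$$
Since the $e_i$ are bounded, the estimate fails for $\sigma<\alpha$. The last assertion follows from Theorem 5.3. ∎

## 7. Prospects

**7.1. Effective actions.** The group $L_V$ has a large kernel, consisting of the paths with $\gamma_\xi(1)=1$. We have not shown that the quotient by this kernel is a Lie group. Theorem 5.3 does not decide when an effective regular Lie extension exists.

**7.2. Non-regular groups and other fields.** Regularity cannot be dropped from Theorem 5.3(a). If $A$ is a continuous inverse algebra that is not Mackey complete, then $\mathrm{GL}_2(A)$ is a Lie extension for $(A,A)$ although (b) fails. Theorem 6.2 shows that some condition beyond (C1) is needed even for non-regular groups, and also over $\mathbb Q_p$. We do not know the exact condition in those settings.
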